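\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remarkk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\nproof}{\noindent{\bf Proof:\ }}
\newcommand{\nqed}{\hspace*{\fill}$\square$\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Iso}{\mathcal{I}_f^0}
\newcommand{\wU}{\widetilde{U}}

\begin{document}

\title[A short proof of the stochastic least action principle]{A short proof of the least action principle for laws of semi-martingales}
\author{Claude}
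\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the least action principle of Lassalle and Cruzeiro, which identifies the critical laws of a stochastic action with the solutions of a martingale Euler--Lagrange condition. We test the action only on tent-shaped variations whose height is known before the tent begins. These variations are inverted by a change of sign, and orthogonality to them is a martingale identity. No approximation of general variations and no invertibility criterion is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to simplify the proof of the stochastic least action principle of Lassalle and Cruzeiro (\cite[Theorem 5.1]{LC}; see also the journal article \cite{LC2}). We keep their hypotheses, their class of variations and their conclusion. All numbered references to their work are to \cite{LC}.

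The deterministic case shows what we are going to do. The derivative of the action $\int_0^1\cL(q_t,\dot q_t)dt$ of a path $q:[0,1]\to\R$, in a direction $h$ with $h_0=h_1=0$, is $\int_0^1\dot\xi_t\dot h_t\,dt$, where
$$\dot\xi_t=\partial_v\cL(q_t,\dot q_t)-\int_0^t\partial_x\cL(q_s,\dot q_s)\,ds .$$
The lemma of du Bois-Reymond \cite{DBR} says that $\dot\xi$ is constant when $q$ is critical. To see it, take for $h$ the tent which leaves $0$ at time $s$, peaks at time $t$ and returns to $0$ at time $1$. One finds that $\dot\xi$ has the same mean on $[s,1]$ and on $[t,1]$, and the lemma follows.

In \cite{LC} the path is replaced by the law $\nu$ of a continuous semi-martingale, with drift $v^\nu$ and with bracket $\int_0^\cdot\alpha^\nu_tdt$. The action becomes
$$\cS(\nu)=E_\nu\left[\int_0^1\cL_t(W_t,v^\nu_t,\alpha^\nu_t)\,dt\right],$$
which is the kind of cost minimized in semi-martingale optimal transportation \cite{TT}. The principle states that $\nu$ is critical if and only if the process corresponding to $\dot\xi$ is a martingale. The obstacle is that the drift of a law is computed in its own filtration, and an adapted shift of the paths may destroy information, as in Tsirelson's example \cite{Tsi}. So only a space $V_\nu^{0,\infty}$ of information preserving variations is allowed, and the real work is to show that this space is large enough.

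Lassalle and Cruzeiro do this by approximation. They truncate an arbitrary adapted variation at a stopping time, discretize and delay it, and repair its endpoint after these operations. They prove that the result preserves information by a pathwise uniqueness argument, an induction over the time steps and a criterion of Yamada--Watanabe type (Propositions 1.4 and 2.3--2.5, Lemma 2.1). They conclude with \'Emery's variational characterization of martingales (\cite{Emery}; their Proposition 1.1). We know of no other proof of the full statement. Their framework is used again in \cite{ABC} and \cite{Las}. For the mean field Schr\"odinger problem, a martingale condition is derived in \cite{BCGL} from invertible adapted shifts, building on \cite{LC} and \cite{Emery}. A stochastic Hamilton principle is also proved in \cite[Theorem 3.1]{DGHH}, where the momentum is assumed beforehand to be a continuous semi-martingale.

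We replace the whole construction by the tent of the deterministic proof, multiplied by a random height which is known strictly before the tent begins. Adding such a tent to a path leaves untouched the part of the path from which the height is read, so the addition is undone by a subtraction. Testing on these tents says that the conditional mean of $\dot\xi$ over $[t,1]$, given the past at time $t$, is a martingale, and this gives the Euler--Lagrange condition in a few lines. The density lemma of \cite{LC} and \'Emery's characterization come out as by-products.

The idea that a delay protects the filtration is taken from \cite{LC}. The two routine steps, namely the transport of the characteristics and the differentiation of the action, also follow that paper, and we prove them in full. What we add is the remark that one explicit family of variations settles both the invertibility and the martingale property.

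The paper is organized as follows. Section~\ref{sec1} contains the definitions. Section~\ref{sec2} is the heart of the argument: tents are variation processes, and they detect martingales. Section~\ref{sec3} computes the characteristics of a perturbed law, and Section~\ref{sec4} states and proves the principle (Theorem~\ref{main}). In Section~\ref{sec5}, which is not needed for the theorem, we apply the tents to minimizers of costs with superquadratic growth.

\section{Preliminaries and notations}\label{sec1}

\subsection{Paths and filtrations}

Let $W=C([0,1],\R^d)$, let $I_W$ be its identity map and $(W_t)$ the evaluation process, and set $\cB_t=\sigma(W_s,\,s\le t)$. A $\cB_t$-measurable function takes the same value at two paths which agree on $[0,t]$. We write $\lambda$ for the Lebesgue measure on $[0,1]$.

For a Borel probability $\nu$ on $W$, a superscript $\nu$ on a sigma-field denotes its completion by the $\nu$-negligible sets. We set $\cF^\nu_t=(\cB_{t+})^\nu$ for $t<1$ and $\cF^\nu_1=\cB_1^\nu$. Thus, for $r<s$, an $\cF_r^\nu$-measurable random variable is $\nu$-a.s.\ equal to a $\cB_s$-measurable one.

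Maps which agree $\nu$-a.s.\ are identified. A map $U:W\to W$ is $\nu$-\emph{adapted} if $U_t:=W_t\circ U$ is $\cF_t^\nu$-measurable for all $t$. If $\eta=U_\star\nu$ is its law, then
\begin{equation}\label{pull}
U^{-1}(\cF^\eta_t)\subset\cF^\nu_t\qquad\text{for all }t\in[0,1],
\end{equation}
because $U^{-1}(\cB_t)\subset\cF_t^\nu$, the filtration $(\cF^\nu_t)$ is right continuous, and $U^{-1}$ sends $\eta$-negligible sets to $\nu$-negligible sets. In particular $U'\circ U$ is $\nu$-adapted whenever $U'$ is $\eta$-adapted.

Let $H$ be the space of paths $h=\int_0^\cdot\dot h_tdt$ with $\dot h\in L^2([0,1],\R^d)$, with the product $\langle h,k\rangle_H=\int_0^1\langle\dot h_t,\dot k_t\rangle dt$. The $\nu$-adapted maps $h:W\to H$ with $E_\nu[|h|_H^2]<\infty$ form a Hilbert space $L^2_a(\nu,H)$, and those with $h_1=0$ a.s.\ form a closed subspace $L^2_a(\nu,H_{0,0})$. The derivative $\dot h$ is always chosen predictable.

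\subsection{Isomorphisms of filtered probability spaces}

\begin{definition}
The set $\Iso(\nu)$ consists of the $\nu$-adapted maps $U$ such that $\sigma(U_0)^\nu=\sigma(W_0)^\nu$ and such that, with $\eta=U_\star\nu$, there is an $\eta$-adapted map $\wU$, called the inverse of $U$, with
$$\wU\circ U=I_W\quad\nu\text{-a.s.},\qquad U\circ\wU=I_W\quad\eta\text{-a.s.}$$
\end{definition}

Note that $\wU_\star\eta=\nu$, so that \eqref{pull} applies to $\wU$ as well. Call a bijection $\Theta:W\to W$ \emph{non-anticipating} if $\Theta$ and $\Theta^{-1}$ are $\cB_t/\cB_t$-measurable for all $t\in[0,1]$.

\begin{lemma}\label{comp}
If $U\in\Iso(\nu)$ and $\Theta$ is a non-anticipating bijection, then $\Theta\circ U\in\Iso(\nu)$.
\end{lemma}
\nproof The maps $\Theta\circ U$ and $\wU\circ\Theta^{-1}$ are a.s.\ inverse to each other, and by \eqref{pull} they are adapted under $\nu$ and $(\Theta\circ U)_\star\nu$ respectively. Since $\Theta^{-1}(\cB_0)=\cB_0$, we have $\sigma((\Theta\circ U)_0)=\sigma(U_0)$. \nqed

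\subsection{Laws of semi-martingales}

\begin{definition}
The set $\mathbb{S}$ consists of the Borel probabilities $\nu$ on $W$ under which
$$W_t=W_0+M^\nu_t+\int_0^tv_s^\nu\,ds,\qquad\langle (M^\nu)^i,(M^\nu)^j\rangle_t=\int_0^t(\alpha_s^\nu)^{ij}\,ds,\qquad t\in[0,1].$$
Here $M^\nu$ is a continuous $(\cF^\nu_t)$-local martingale, and $v^\nu$ and $\alpha^\nu$ are predictable and a.s.\ integrable in time, with values in $\R^d$ and in the non-negative symmetric $d\times d$ matrices.
\end{definition}

We use three textbook facts on filtrations with the usual conditions (\cite[II.2.9, IV.1.2, IV.1.9]{RY}). A martingale has a c\`adl\`ag modification. A continuous local martingale of finite variation is constant. The bracket of two continuous local martingales $X,Y$ is the unique continuous adapted process of finite variation, null at $0$, whose difference with $XY$ is a local martingale. In particular $v^\nu$ and $\alpha^\nu$ are unique $\lambda\otimes\nu$-a.e.

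\section{Variation processes}\label{sec2}

In this section $\nu$ is any Borel probability on $W$.

\begin{definition}[\cite{LC}]
A \textbf{variation process} is an $h\in L^2_a(\nu,H)$ such that $U+h\in\Iso(\nu)$ for every $U\in\Iso(\nu)$. The set of variation processes is denoted by $V_\nu$. Its subset $V_\nu^{0,\infty}$ consists of those $h$ for which $h_1=0$ a.s.\ and $\sup_t|h_t|$ is essentially bounded. We write $\tau_h=I_W+h$.
\end{definition}

\subsection{Tents are variation processes}

For $0<s<t<1$ set
$$\phi^{s,t}(u)=\frac{(u-s)^+}{1-s}-\frac{(u-t)^+}{1-t},\qquad u\in[0,1].$$
This function vanishes on $[0,s]$ and at $u=1$.

\begin{definition}
A \textbf{tent} is a process $h=\phi^{s,t}Z$, where $Z$ is bounded, $\R^d$-valued and $\cF_r^\nu$-measurable for some $r<s$. The set of tents is denoted by $\cT_\nu$.
\end{definition}

\begin{proposition}\label{tents}
We have $\cT_\nu\subset V_\nu^{0,\infty}$.
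\end{proposition}
\nproof A tent $h=\phi^{s,t}Z$ is adapted, $h$ and $\dot h$ are bounded, and $h_1=0$. Let $U\in\Iso(\nu)$ and $\eta=U_\star\nu$. By \eqref{pull}, $Z\circ\wU$ is $\cF_r^\eta$-measurable, so it is $\eta$-a.s.\ equal to a $\cB_s$-measurable function $g$. Hence $Z=g\circ U$ $\nu$-a.s. Set
$$\Theta_\pm(\omega)=\omega\pm\phi^{s,t}g(\omega).$$
These maps do not change $\omega$ on $[0,s]$. Therefore $g\circ\Theta_\pm=g$, and $\Theta_-$ is the inverse of $\Theta_+$. Moreover $W_u\circ\Theta_\pm$ is $\cB_u$-measurable for every $u$, since $\phi^{s,t}(u)=0$ for $u\le s$. By Lemma~\ref{comp}, $U+h=\Theta_+\circ U\in\Iso(\nu)$. \nqed

\subsection{Tents detect martingales}

\begin{proposition}\label{fund}
For $\xi\in L^2_a(\nu,H)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\xi$ is orthogonal to $\cT_\nu$.
\item There is a c\`adl\`ag $(\cF^\nu_t)$-martingale $(N_t)_{t\in[0,1)}$ such that $\dot\xi=N$ $\lambda\otimes\nu$-a.e.
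\item $\xi$ is orthogonal to $L^2_a(\nu,H_{0,0})$.
\end{enumerate}
\end{proposition}
\nproof $(i)\Rightarrow(ii)$. For $t<1$ let $A_t=(\xi_1-\xi_t)/(1-t)$. Then
$$\langle\xi,\phi^{s,t}Z\rangle_H=\langle A_s-A_t,Z\rangle,$$
so $(i)$ says that $E_\nu[A_s|\cF^\nu_r]=E_\nu[A_t|\cF^\nu_r]$ for $0\le r<s<t<1$. Let $s\downarrow r$. Since $A_s\to A_r$ in $L^1(\nu)$, we find that $N_t:=E_\nu[A_t|\cF_t^\nu]$ is a martingale, which we take c\`adl\`ag. Now $\xi_t-\xi_r=(1-r)A_r-(1-t)A_t$, whence
$$E_\nu[\xi_t-\xi_r\,|\,\cF^\nu_r]=(t-r)N_r=E_\nu\left[\int_r^tN_u\,du\,\middle|\,\cF^\nu_r\right].$$
Thus $\xi-\int_0^\cdot N_udu$ is a continuous martingale of finite variation on $[0,1)$, null at $0$. It therefore vanishes.

$(ii)\Rightarrow(iii)$. The function $t\mapsto E_\nu[|N_t|^2]$ is non-decreasing and integrable on $[0,1)$, hence finite. Let $h\in L^2_a(\nu,H_{0,0})$ and $T<1$. Since $N_{t\wedge T}=E_\nu[N_T|\cF_t^\nu]$ and $\dot h$ is adapted,
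$$E_\nu\left[\int_0^1\langle N_{t\wedge T},\dot h_t\rangle\,dt\right]=E_\nu\left[\langle N_T,h_1\rangle\right]=0.$$
We may let $T\uparrow1$ on the left, because martingale increments are orthogonal and so
$$\int_0^1E_\nu\left[|N_t-N_{t\wedge T}|^2\right]dt\le\int_T^1E_\nu\left[|N_t|^2\right]dt\longrightarrow0.$$

$(iii)\Rightarrow(i)$ holds since $\cT_\nu\subset L^2_a(\nu,H_{0,0})$. \nqed

\begin{remarkk}
The following observations are not used below.
\begin{itemize}
\item The equivalence of $(ii)$ and $(iii)$ is \'Emery's characterization \cite{Emery}. The implication $(i)\Rightarrow(iii)$ shows that the span of $\cT_\nu$ is dense in $L^2_a(\nu,H_{0,0})$. As $V_\nu^{0,\infty}$ is stable under sums, this recovers \cite[Lemma 2.1]{LC}.
\item One cannot allow $r=s$ in the definition of a tent. Let $\nu$ be the law of $u\mapsto\zeta\,(u-s)^+$, where $\zeta$ is a fair random sign. Then $Z=-(1-s)\zeta$ is $\cF_s^\nu$-measurable. But $I_W+\phi^{s,t}Z$ vanishes on $[0,t]$, so it has no adapted inverse.
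\end{itemize}
\end{remarkk}

\section{Transformation of the characteristics}\label{sec3}

\begin{lemma}\label{char}
Let $\nu\in\mathbb{S}$, $h\in V_\nu$ and $\epsilon\in\R$. Set $U=\tau_{\epsilon h}$ and $\eta=U_\star\nu$. Then $\eta\in\mathbb{S}$ and, $\lambda\otimes\nu$-a.e.,
$$v^\eta\circ U=v^\nu+\epsilon\dot h,\qquad\alpha^\eta\circ U=\alpha^\nu.$$
\end{lemma}
\nproof We may assume $\epsilon\ne0$. Dilations of $W$ are non-anticipating bijections, so Lemma~\ref{comp} and the definition of $V_\nu$ give $U=\epsilon(\epsilon^{-1}I_W+h)\in\Iso(\nu)$.

By \eqref{pull}, composition with $\wU$ sends the adapted processes, predictable processes and stopping times of $(\cF_t^\nu)$ to those of $(\cF_t^\eta)$. It also sends a $\nu$-martingale $X$ to an $\eta$-martingale. Indeed, for $s\le t$ and $B\in\cF_s^\eta$ we have $U^{-1}(B)\in\cF_s^\nu$, so
$$E_\eta\left[1_B\cdot(X_t-X_s)\circ\wU\right]=E_\nu\left[1_{U^{-1}(B)}(X_t-X_s)\right]=0.$$
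By stopping, the same holds for local martingales. Applying this to $M^\nu$ and to $(M^\nu)^i(M^\nu)^j-\int_0^\cdot(\alpha_s^\nu)^{ij}ds$, we see that $M^\nu\circ\wU$ is a continuous $\eta$-local martingale with bracket $\int_0^\cdot\alpha^\nu_s\circ\wU\,ds$. Finally, composing the identity $U_t=U_0+M_t^\nu+\int_0^t(v^\nu_s+\epsilon\dot h_s)ds$ with $\wU$ gives, $\eta$-a.s.,
$$W_t=W_0+M_t^\nu\circ\wU+\int_0^t(v_s^\nu+\epsilon\dot h_s)\circ\wU\,ds.$$
So $\eta\in\mathbb{S}$, with $v^\eta=(v^\nu+\epsilon\dot h)\circ\wU$ and $\alpha^\eta=\alpha^\nu\circ\wU$. \nqed

\section{The stochastic least action principle}\label{sec4}

\subsection{The action and its differential}

The three definitions below are those of \cite{LC}. We write $\mathcal{M}_d(\R)$ for the $d\times d$ matrices.

\begin{definition}
A \textbf{regular Lagrangian} is a Borel function
$$\cL:(t,x,v,a)\in[0,1]\times\R^d\times\R^d\times\mathcal{M}_d(\R)\mapsto\cL_t(x,v,a)\in\R$$
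which is Fr\'echet differentiable in $(x,v)$, with Borel gradients $\partial_x\cL$ and $\partial_v\cL$. Its \textbf{action} at $\nu\in\mathbb{S}$ is
$$\cS(\nu)=E_\nu\left[\int_0^1\cL_t(W_t,v_t^\nu,\alpha_t^\nu)\,dt\right]$$
if the integrand is $\lambda\otimes\nu$-integrable, and $\cS(\nu)=+\infty$ otherwise.
\end{definition}

Given $\cL$ and $\nu$, we abbreviate
$$P_t=\partial_v\cL_t(W_t,v_t^\nu,\alpha_t^\nu),\qquad Q_t=\partial_x\cL_t(W_t,v_t^\nu,\alpha_t^\nu).$$

\begin{definition}
A law $\nu\in\mathbb{S}$ satisfies the \textbf{stochastic Euler--Lagrange condition} if $\int_0^T|Q_s|ds<\infty$ a.s.\ for all $T<1$ and there is a c\`adl\`ag $(\cF_t^\nu)$-martingale $(N_t)_{t\in[0,1)}$ such that
$$P_t-\int_0^tQ_s\,ds=N_t\qquad\lambda\otimes\nu\text{-a.e.}$$
\end{definition}

\begin{definition}
Suppose $\cS(\nu)<\infty$. The action is $L^2_a(\nu,H_{0,0})$-\textbf{differentiable} at $\nu$ if there is $\xi\in L^2_a(\nu,H)$ such that, for every $h\in V_\nu^{0,\infty}$, the following derivative exists and satisfies
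\begin{equation}\label{diff}
\frac{d}{d\epsilon}\cS({\tau_{\epsilon h}}_\star\nu)\Big|_{\epsilon=0}=E_\nu\left[\langle\xi,h\rangle_H\right].
\end{equation}
Its differential is then the linear form $\delta\cS_\nu(h)=E_\nu[\langle\xi,h\rangle_H]$ on $L^2_a(\nu,H_{0,0})$.
\end{definition}

The form $\delta\cS_\nu$ does not depend on the choice of $\xi$. Indeed the difference of two choices is orthogonal to $\cT_\nu$ by Proposition~\ref{tents}, hence to $L^2_a(\nu,H_{0,0})$ by Proposition~\ref{fund}.

\subsection{Critical laws and the Euler--Lagrange condition}

\begin{theorem}[Lassalle--Cruzeiro]\label{main}
Let $\cL$ be a regular Lagrangian, let $p_1,p_2\ge2$, and let $f:\R^d\to(0,\infty)$ be continuous. Set $G=|\cL|+|\partial_x\cL|^{p_1}+|\partial_v\cL|^{p_2}$ and, for $\epsilon>0$,
$$\rho(\epsilon)=\sup\frac{\left|\cL_t(x+\epsilon\widetilde x,v+\epsilon\widetilde v,a)-\cL-\epsilon\langle\partial_x\cL,\widetilde x\rangle-\epsilon\langle\partial_v\cL,\widetilde v\rangle\right|}{\epsilon f(\widetilde x)\left(1+|\widetilde v|^2+G\right)},$$
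where the supremum is over all $(t,x,v,a,\widetilde x,\widetilde v)$ and functions without arguments are evaluated at $(t,x,v,a)$. Assume that $\rho(\epsilon)\to0$ as $\epsilon\downarrow0$. Let $\nu\in\mathbb{S}$ satisfy
\begin{equation}\label{integ}
\cS(\nu)+E_\nu\left[\int_0^1\left(|Q_t|^{p_1}+|P_t|^{p_2}\right)dt\right]<\infty.
\end{equation}
Then $\cS$ is $L^2_a(\nu,H_{0,0})$-differentiable at $\nu$, and the following are equivalent.
\begin{enumerate}[(a)]
\item $\nu$ satisfies the stochastic Euler--Lagrange condition.
\item $\delta\cS_\nu(h)=0$ for all $h\in L^2_a(\nu,H_{0,0})$.
\item $\frac{d}{d\epsilon}\cS({\tau_{\epsilon h}}_\star\nu)|_{\epsilon=0}=0$ for all $h\in V_\nu^{0,\infty}$.
\item $\frac{d}{d\epsilon}\cS({\tau_{\epsilon h}}_\star\nu)|_{\epsilon=0}=0$ for all $h\in\cT_\nu$.
\end{enumerate}
\end{theorem}
\nproof By \eqref{integ}, the process $G_t:=G(t,W_t,v_t^\nu,\alpha_t^\nu)$ belongs to $L^1(\lambda\otimes\nu)$, and $P$ and $Q$ belong to $L^2(\lambda\otimes\nu)$. Hence
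\begin{equation}\label{xi}
\dot\xi_t:=P_t-\int_0^tQ_s\,ds
\end{equation}
defines an element $\xi$ of $L^2_a(\nu,H)$.

Fix $h\in V_\nu^{0,\infty}$, let $C$ be the maximum of $f$ on a closed ball centered at $0$ which a.s.\ contains all the $h_t$, and set
$$\ell_t(\epsilon)=\cL_t(W_t+\epsilon h_t,\,v_t^\nu+\epsilon\dot h_t,\,\alpha_t^\nu).$$
For small $\epsilon\neq0$, the definition of $\rho(|\epsilon|)$ with $(\widetilde x,\widetilde v)=\operatorname{sign}(\epsilon)(h_t,\dot h_t)$ gives
$$\left|\frac{\ell_t(\epsilon)-\ell_t(0)}{\epsilon}-\langle Q_t,h_t\rangle-\langle P_t,\dot h_t\rangle\right|\le C\rho(|\epsilon|)\left(1+|\dot h_t|^2+G_t\right).$$
So $\ell(\epsilon)$ is $\lambda\otimes\nu$-integrable, and by Lemma~\ref{char} its integral is $\cS({\tau_{\epsilon h}}_\star\nu)$. Integrating the inequality and letting $\epsilon\to0$, we obtain
\begin{equation}\label{first}
\frac{d}{d\epsilon}\cS({\tau_{\epsilon h}}_\star\nu)\Big|_{\epsilon=0}=E_\nu\left[\int_0^1\left(\langle Q_t,h_t\rangle+\langle P_t,\dot h_t\rangle\right)dt\right]=E_\nu\left[\int_0^1\langle\dot\xi_t,\dot h_t\rangle\,dt\right],
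\end{equation}
where the last equality is an integration by parts using $h_0=h_1=0$. This is \eqref{diff}, so $\cS$ is differentiable.

For this $\xi$, conditions $(a)$ and $(b)$ are conditions $(ii)$ and $(iii)$ of Proposition~\ref{fund}, so $(a)\Rightarrow(b)$. Next, $(b)\Rightarrow(c)$ by \eqref{first}, and $(c)\Rightarrow(d)$ by Proposition~\ref{tents}. Finally, by \eqref{first}, $(d)$ is condition $(i)$ of Proposition~\ref{fund}, so $(d)\Rightarrow(a)$. \nqed

\begin{remarkk}
The differentiability and the equivalence of $(a)$, $(b)$ and $(c)$ make up \cite[Theorem 5.1]{LC}. Condition $(d)$ is an addition. When $\nu$ is a Dirac mass the heights of the tents are constants, and the proof reduces to the deterministic argument of the introduction.
\end{remarkk}

\section{Application to stochastic control}\label{sec5}

Since tents have bounded derivatives, the necessity of the Euler--Lagrange condition does not depend on square integrability. The next statement covers $\cL=|v|^p$ for every $p>1$, whereas the growth condition of \cite[Theorem 7.1]{LC} excludes $p>2$.

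\begin{corollary}
Let $\cL$ be a regular Lagrangian such that, for some constant $K$,
$$\left(|\partial_x\cL_t|+|\partial_v\cL_t|\right)(x+\widetilde x,v+\widetilde v,a)\le K\left(1+|\cL_t(x,v,a)|\right)$$
for all $(t,x,v,a)$ and all $|\widetilde x|,|\widetilde v|\le1$. Suppose that $\nu\in\mathbb{S}$ has finite action and minimizes $\cS$ among the laws in $\mathbb{S}$ with the same joint distribution of $(W_0,W_1)$. Then $\nu$ satisfies the stochastic Euler--Lagrange condition.
\end{corollary}
\nproof The hypothesis makes $P$ and $Q$ integrable, so the process \eqref{xi} lies in $L^1(\lambda\otimes\nu)$. Let $h$ be a tent, let $c>0$ bound $|h|$ and $|\dot h|$, and define $\ell_t(\epsilon)$ as above. For $0<|\epsilon|\le1/c$ the mean value theorem gives
$$|\ell_t(\epsilon)-\ell_t(0)|\le|\epsilon|\,cK\left(1+|\ell_t(0)|\right).$$
Hence \eqref{first} holds, by Proposition~\ref{tents}, Lemma~\ref{char} and dominated convergence. Its left side is zero, because $\tau_{\epsilon h}$ does not move $(W_0,W_1)$. The proof of $(i)\Rightarrow(ii)$ in Proposition~\ref{fund} uses only that $\dot\xi\in L^1(\lambda\otimes\nu)$, so it yields the conclusion. \nqed

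\end{document}
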